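\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ka}{\kappa}

\begin{document}
\title{A Bieberbach theorem\\ for compact Clifford--Klein forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
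\noindent
Let $G$ be a real linear algebraic group with unipotent radical $U$, let $H$ be a reductive subgroup, and let $\Ga$ act properly and cocompactly on $G/H$. Suppose that the image of $\Ga$ in $G/U$ has semisimple Zariski closure. Under a faithfulness condition, we prove that $\Ga$ meets $U$ in a lattice and that its image acts properly and cocompactly on $G/HU$. The condition is automatic when $G$ is perfect with simple Levi factor and $\Ga$ is Zariski dense.
\end{abstract}
{\footnotesize\tableofcontents}

\section{Introduction}

Benoist and Kobayashi \cite{BK1,BK2} decide whether $L^2(G/H)$ is tempered by estimating the volumes $\vol(gC\cap C)$, for $C\subset G/H$ compact, in terms of piecewise linear functions $\rho_V$. Here we sum such volumes over a discrete group $\Ga$, in order to find the structure of the compact quotients $\Ga\backslash G/H$ when $G$ is not reductive.

The introduction answers three questions.
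\begin{itemize}
\item What is known about these compact quotients?
\item What should replace Bieberbach's theorem when $H$ is not compact?
\item How can volume estimates produce translations?
\end{itemize}

\subsection{Compact Clifford--Klein forms}

A \emph{compact Clifford--Klein form} of $G/H$ is a quotient by a discrete subgroup $\Ga\subset G$ acting properly and cocompactly. Let $G$ be a real linear algebraic group, $H$ a reductive subgroup, and $G=L\ltimes U$ a Levi decomposition with $H\subset L$. Three extreme cases have long histories.
\begin{itemize}
\item When $H$ is compact, $\Ga$ is a uniform lattice of $G$. Bieberbach's theorem, and its extensions by Auslander and Wang, describe how $\Ga$ meets the radical; see \cite[Ch.~VIII]{Ra}.
\item When $U$ is trivial, $G/H$ is of reductive type. The general theory began with Kobayashi \cite{Ko} and Benoist \cite{Be}. Margulis \cite{Ma97} connected it with the decay of matrix coefficients. For recent progress see Kassel--Tholozan \cite{KT} and Kassel--Morita--Tholozan \cite{KMT}.
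\item When $H=L$, the group $\Ga$ is a crystallographic group of affine maps of $U$. Auslander's conjecture \cite{Au} and its nilpotent version predict that $\Ga$ is virtually solvable. For low dimensions and for Levi factors of small rank, see \cite{FG,AMS,To,DP}. Margulis \cite{Ma83} showed that properness alone does not suffice.
\end{itemize}
Kobayashi and Yoshino \cite{KY} studied a different non-reductive case, where $L$ is compact and $H$ is not reductive.

\subsection{Splitting off the unipotent radical}

The space $G/H$ fibers over $L/H$ with fiber $U$. One would like every compact form of $G/H$ to be a nilmanifold bundle over a compact form of $L/H$. This would reduce the existence problem to spaces of reductive type.

Let $\pi\colon G\to L$ be the projection and assume that the Zariski closure $S$ of $\pi(\Ga)$ is semisimple. The classical commutator argument shows that $\pi(\Ga)$ is discrete. For compact $H$ this is enough. For noncompact $H$ it is not, since a discrete group need not act properly on $L/H$: the properness of $\Ga$ could come from its $U$-component, as it does in Margulis's examples.

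Our main result, Theorem \ref{thmmain}, says that cocompactness rules this out. Under a faithfulness condition $(*)$ on the action of $S$ on $U$,
\begin{equation}\label{eqnmain}
\begin{array}{c}\Ga\text{ acts properly and}\\ \text{cocompactly on }G/H\end{array}
\Longleftrightarrow
\begin{array}{c}\Ga\cap U\text{ is a lattice of }U,\text{ and }\pi(\Ga)\text{ acts}\\ \text{properly and cocompactly on }L/H.\end{array}
\end{equation}
The implication from right to left is elementary. If $G$ is perfect and $L$ is simple, \eqref{eqnmain} holds for every reductive $H$ and every Zariski dense $\Ga$. There is no restriction on dimensions or ranks. We know of no earlier general result of this kind for noncompact $H\neq L$.

The theorem has two limitations. We do not know whether $(*)$ is needed. We also do not treat groups whose linear part has a non-semisimple Zariski closure, so Auslander's conjecture itself is not proved here.

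\subsection{Strategy of proof}

One reduces to showing that $U\neq\{e\}$ and $\Ga\cap U=\{e\}$ are incompatible. Suppose both hold. Then $\Ga$ embeds discretely in $S$, and we study its growth there.

Properness bounds this growth from above: in the directions of $H$, it is at most $\rho_{\g l/\g h}+\rho_{\g u}$. Cocompactness bounds it from below, because the translates $\ga C$ cover a ball of radius $T$ in the fiber. On the exponential scale the two bounds are compatible. The contradiction has to come from a factor that is polynomial in $T$.

To capture this factor, we lower the upper bound as far as possible by giving each weight of $\g u$ a fractional coefficient $\eta_i\in[0,1]$. The optimal coefficients define a flag of polynomial submanifolds of $U$. They have two properties, for a suitable $\tau>0$.
\begin{itemize}
\item Counting the translates $\ga C$ along these submanifolds, rather than in all of $U$, gains a factor $T^\tau$. It moves the submanifolds to distance $T$.
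\item By convex duality, there are nearly as many elements of $\Ga$ as possible that contract the submanifolds back. This loses only $T^{\tau/2}$.
\end{itemize}
Alternating the two operations produces more elements than the upper bound allows.

Several ingredients are adapted from earlier work. The volume estimates follow \cite{BK1,BK2}. The use of a finite set to put products in general position is due to Abels, Margulis and Soifer \cite{AMS95}. Our growth cone is a form of Quint's growth indicator \cite{Qu}, and Proposition \ref{progrowth} is an analogue of Ruelle's entropy inequality. The fractional coefficients are modelled on Falconer's singular value function \cite{Fa}, and the polynomial maps on the sub-resonance maps of Guysinsky and Katok \cite{GK}.

\subsection{Organization}

Section \ref{secdef} gives the statements. Section \ref{secpre} contains the reduction and the two bounds on the growth. Section \ref{secgraphs} derives the contradiction. Section \ref{secexa} gives examples.

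\section{Definitions and main result}\label{secdef}

\subsection{Spaces with reductive isotropy}
\begin{quotation}
We write $G/H$ as a product and fix the notation.
\end{quotation}

Algebraic groups are linear, defined over $\R$, and identified with their real points. For them, ``connected'' means Zariski connected.

Let $G=L\ltimes U$ be connected, with $L$ reductive and $U$ unipotent, and let $H\subset L$ be a reductive algebraic subgroup. Set $Z=L/H$. Then
\[
G/H\simeq U\times Z,\qquad (us)\cdot(x,z)=(u\,sxs^{-1},\,sz)\quad(u\in U,\ s\in L).
\]
Thus $G$ acts on each factor. We write $\vol$ for a Haar measure on $U$ and for an invariant measure on $Z$.

Let $S\subset L$ be connected and semisimple. Fix a Cartan decomposition $S=K\exp(\g a^+)K$, with Cartan projection $\mu\colon S\to\g a^+$. For the Killing norm on $\g a$,
\begin{equation}\label{eqnlip}
|\mu(s_1ss_2)-\mu(s)|\le|\mu(s_1)|+|\mu(s_2)|.
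\end{equation}
We put $\mu(g)=\mu(\pi(g))$ for $g\in S\ltimes U$. Let $P=MAN$ be the corresponding minimal parabolic subgroup and $\mc F=S/P=K/M$.

If an abelian Lie algebra acts on a vector space $V$ with real weights $\chi$, repeated with multiplicity, we set $\rho_V=\frac12\sum|\chi|$ as in \cite{BK2}. For $x\in\R$ we write $x^\pm=\max(\pm x,0)$.

\subsection{The Bieberbach property}
\begin{quotation}
We state the theorem and the special case that implies it.
\end{quotation}

The faithfulness condition is the following.
\begin{itemize}
\item[$(*)$] For each irreducible $S$-quotient $V$ of $\g u/[\g u,\g u]$, the kernel of $S\to{\rm GL}(V)$ acts properly on $Z$.
\end{itemize}
It holds if $H$ is compact. It holds for every $H$ if these kernels are compact, for instance if $S$ is simple and fixes no nonzero vector of $\g u/[\g u,\g u]$.

\begin{Thm}\label{thmmain}
Let $\Ga$ be a discrete subgroup of $G$ acting properly and cocompactly on $G/H$. Assume that the Zariski closure $S$ of $\pi(\Ga)$ is connected and semisimple, and satisfies $(*)$. Then\\
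$1)$ $\Ga\cap U$ is a lattice of $U$;\\
$2)$ $\pi(\Ga)$ is discrete and acts properly and cocompactly on $L/H$.
\end{Thm}

One can always make $S$ connected by passing to a finite index subgroup of $\Ga$. The main point is to find a single translation.

\begin{Thm}\label{thmkey}
Let $S\subset L$ be connected and semisimple, acting algebraically on a unipotent group $U\neq\{e\}$. Assume that the kernel of $S\to{\rm GL}(\g u)$ acts properly on $Z$. Let $\Ga\subset S\ltimes U$ be a discrete subgroup acting properly and cocompactly on $U\times Z$, with $\pi(\Ga)$ Zariski dense in $S$. Then $\Ga\cap U\neq\{e\}$.
\end{Thm}

\section{Preliminary proofs}\label{secpre}

\subsection{Removing the translations}\label{secred}
\begin{quotation}
We deduce Theorem \ref{thmmain} from Theorem \ref{thmkey}.
\end{quotation}

\begin{Fact}[{\cite[Ch.~II and Thm.~8.24]{Ra}}]\label{facrag}
$1)$ A discrete subgroup of a unipotent group is cocompact in its Zariski closure.\\
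$2)$ If $\Ga\subset S\ltimes U$ is discrete, the closure of $\pi(\Ga)$ in the Lie group $S$ has a solvable identity component.
\end{Fact}

If $\pi(\Ga)$ is Zariski dense, the Lie algebra of this component is a solvable ideal of $\g s$. Hence $\pi(\Ga)$ is discrete.

\begin{proof}[Proof of Theorem \ref{thmmain}, given Theorem \ref{thmkey}]
Levi subgroups are conjugate, so we may assume that the Zariski closure of $\Ga$ is $S\ltimes U_1$ with $U_1\subset U$. The group $\Ga$ is finitely generated, so it has a torsion-free subgroup of finite index. The quotients of $U_1\times Z$ and $U\times Z$ by this subgroup are homotopy equivalent closed manifolds. They have the same dimension, so $U_1=U$.

The Zariski closure $U'$ of $\Ga\cap U$ is therefore normal in $S\ltimes U$. Since $\Ga\cap U$ is cocompact in $U'$, the group $\Ga/(\Ga\cap U)$ acts properly and cocompactly on $(U/U')\times Z$. It meets $U/U'$ trivially.

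Suppose $U'\neq U$. Then $\g u/\g u'$ has a nonzero abelianization, so by $(*)$ the kernel of $S$ on $\g u/\g u'$ acts properly on $Z$. This contradicts Theorem \ref{thmkey}. Hence $U'=U$, which gives both assertions.
\end{proof}

\emph{Until the end of Section \ref{secgraphs} we keep the hypotheses of Theorem \ref{thmkey} and suppose that $\Ga\cap U=\{e\}$.} Then $\pi\colon\Ga\to S$ is a proper map.

The letter $c$ denotes positive constants that may change from line to line. They never depend on the scale $T$, nor on the group elements and points under discussion.

\subsection{Volumes in the base}
\begin{quotation}
The geometry of $Z$ enters only through the next lemma.
\end{quotation}

\begin{Lem}\label{lembase}
There is a finite set of pairs $(\g b,r)$, where $\g b\subset\g a$ is a subspace and $r$ a seminorm on $\g a$, with the following properties.\\
$1)$ Each group $\exp\g b$ fixes a point of $Z$.\\
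$2)$ Let $D\subset Z$ be compact. If $s\in S$ and $sD\cap D\neq\emptyset$, then for one of the pairs
\[
\dist(\mu(s),\g b)\le c\qquad\text{and}\qquad\vol(sD\cap D)\le c\,e^{-r(\mu(s))}.
\]
$3)$ There are $c_0>0$ and compact sets $D_R\subset Z$, $R\ge0$, with $\vol(D_R)\le c\,e^{c_0R}$, such that for every pair and every $s\in S$,
\[
\vol(sD_0\cap D_R)\ge c^{-1}e^{-r(\mu(s))}\qquad\text{if }R\ge\dist(\mu(s),\g b).
\]
\end{Lem}

\begin{proof}
Extend the Cartan involution of $S$ to $L$, with $K\subset K_L$ and $\g a\subset\g a_L$. After conjugating $H$, we may assume that it is stable under this involution and has a Cartan subspace $\g a_H\subset\g a_L$. For $w$ in the Weyl group of $L$, put
\[
\g b=\g a\cap w\g a_H,\qquad r(v)=\rho_{\g l/\g h}(w^{-1}v'),
\]
where $v'$ is the orthogonal projection of $v$ on $\g b$. The point $wH$ is fixed by $\exp\g b$, which is $1)$.

$2)$ Let $O$ be a compact, symmetric, bi-$K_L$-invariant neighborhood of $e$ in $L$, and $D'=OD$. For $s'\in OsO$ we have $\vol(sD\cap D)\le\vol(s'D'\cap D')$. Integrate in $s'$, and then along the fibers of $L\to Z$. With $m_L$ and $m_H$ the Haar measures, this gives
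\begin{align*}
m_L(OsO)\vol(sD\cap D)&\le\int_{D'}m_L\{s'\in OsO: s'z\in D'\}\,dz\\
&\le c\,m_H(H\cap O'sO')
\end{align*}
for a compact set $O'$ depending on $D$. We take $O'$ large enough that $H\cap O'sO'$ is nonempty whenever $sD\cap D$ is.

Now use the Haar measures in Cartan coordinates. They give $m_L(OsO)\ge c^{-1}e^{\rho_{\g l}(\mu(s))}$. They also give $m_H(H\cap O'sO')\le c\,e^{\rho_{\g h}(Y)}$ for some $Y\in\g a_H$ and some $w$ such that $wY-\mu(s)$ is bounded. For this $w$, the distance from $\mu(s)$ to $\g b$ is bounded. As $\rho_{\g l}=\rho_{\g h}+\rho_{\g l/\g h}$ on $\g a_H$, the estimate follows.

$3)$ Let $D_0$ be a $K$-invariant compact neighborhood of the points $wH$, and $D_R=\{s\in S:|\mu(s)|\le R\}D_0$. A ball of radius $R$ in $S$ is covered by $c\,e^{c_0R}$ left translates of a compact set. This bounds $\vol(D_R)$.

In an exponential chart at $wH$, the group $\exp\g b$ acts by diagonal matrices of determinant one. Hence $\vol(e^{v'}D_0\cap D_0)\ge c^{-1}e^{-r(v)}$, as in \cite[Lem.~2.8]{BK2}. If $s=k_1e^vk_2$, the element $k_1e^{v-v'}$ sends this intersection into $sD_0\cap D_R$.
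\end{proof}

\subsection{Covering a ball of the fiber}
\begin{quotation}
We turn cocompactness into a lower bound for a sum over $\Ga$.
\end{quotation}

Identify $U$ with $\g u$ by the exponential map. Split the lower central series by $S$-submodules, $\g u=E_1\oplus E_2\oplus\cdots$. Choose a basis $(e_i)_{i\in J}$ of weight vectors, orthonormal for a $K$-invariant scalar product, with $e_i\in E_{d_i}$ of weight $\chi_i\in\g a^*$. Since $S$ is semisimple,
\[
\rho_{\g u}=\sum\chi_i^+=\sum\chi_i^-.
\]
Give the coordinate $x_i$ the degree $d_i$, so that $x^\al$ has degree $|\al|=\sum\al_id_i$. Put $Q=\sum d_i$. The dilation $\delta_T(e_i)=T^{d_i}e_i$ commutes with $S$. Let $B_T$ be the image of the unit ball under $\delta_T$.

Let $\mc U$ be the group of polynomial maps $x_j\mapsto x_j+p_j(x)$ with $\deg p_j<d_j$. By the Campbell--Hausdorff formula, each monomial of $(u\cdot x)_j-x_j$ involves $u$ and has degree at most $d_j$ in $(u,x)$. So left translations belong to $\mc U$, and
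\begin{equation}\label{eqnresc}
\text{the maps }\delta_T^{-1}u\,\delta_T,\text{ for }T\ge1\text{ and }u\in B_T,\text{ are bounded in }\mc U.
\end{equation}
In particular $B_T^{-1}B_T\subset B_{cT}$. We shall use the finitely many linear forms
\[
\ell_{j\al}=\chi_j-\sum\al_i\chi_i\qquad(j\in J,\ |\al|<d_j),
\]
and the numbers
\[
m_i(g)=\min\big(1,\,T^{-d_i}e^{\chi_i(\mu(g))}\big),
\]
whose dependence on $T$ is left implicit.

\begin{Lem}\label{lemcover}
There are a pair $(\g b,r)$ from Lemma \ref{lembase}, a closed convex cone $\g c\subset\g b$ on which no $\ell_{j\al}$ changes sign, and a compact set $C\subset U$, with the following property. For arbitrarily large $T$, there is a finite set $\Ga_T\subset\Ga$ such that
\begin{equation}\label{eqncover}
\sum_{g\in\Ga_T}e^{-r(\mu(g))}\prod_{i\in J}m_i(g)\ge c^{-1},
\end{equation}
and such that every $g\in\Ga_T$ satisfies
\begin{equation}\label{eqnfactor}
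\dist(\mu(g),\g c)\le c\qquad\text{and}\qquad g\in B_T\,\pi(g)\,C^{-1}.
\end{equation}
\end{Lem}

\begin{proof}
Choose a compact set $C\times D$ with nonempty interior whose $\Ga$-translates cover $U\times Z$. Then
\[
\vol(B_T)\vol(D)\le\sum_g\vol(gC\cap B_T)\,\vol(gD\cap D),
\]
where $g$ runs over the finite set for which both intersections are nonempty.

If $g$ sends $u_2\in C$ to $u_1\in B_T$, then $g=u_1\pi(g)u_2^{-1}$. Hence $gC\cap B_T$ lies in a translate of $\pi(g)(C^{-1}C)\cap B_{cT}$. By the Cartan decomposition, its volume is at most $c\,T^Q\prod m_i(g)$. The second factor is bounded by Lemma \ref{lembase}.

Cut each $\g b$ along the kernels of the forms $\ell_{j\al}$. There are finitely many resulting cones, so one of them accounts for a fixed proportion of the sum for arbitrarily large $T$.
\end{proof}

We fix $\g b$, $r$ and $\g c$ from now on.

\subsection{Kernels and the growth cone}
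\begin{quotation}
We set up a way of counting products in $\Ga$ without counting any element too often.
\end{quotation}

\begin{Lem}\label{lemams}
There are a finite set $F\subset\Ga$ and a compact set $\Omega\subset P$ such that, for all $g\in\Ga$ and $k\in K$, some $f\in F$ satisfies $\pi(gf)k\in Ke^{\mu(g)}\Omega$.
\end{Lem}

\begin{proof}
Write $\pi(g)=k_1e^vk_2$ with $v=\mu(g)$. By Zariski density, some $f\in\Ga$ puts $k_2\pi(f)k=n^-b$ in the open cell $N^-P$. By compactness of $K\times K$, one can take $f$ in a finite set and $n^-,b$ bounded. Then $e^vn^-e^{-v}=k_3b'$ with $k_3\in K$ and $b'\in P$ bounded. Thus $\pi(gf)k=k_1k_3e^v(e^{-v}b'e^v)b$, and $e^{-v}b'e^v$ is bounded.
\end{proof}

Enlarge $\Omega$ to a compact bi-$M$-invariant neighborhood of $e$ in $P$ such that $e^{-v}\Omega e^v\subset\Omega$ for all $v\in\g a^+$.

\begin{Def}
Let $v\in\g a^+$ and let $m\ge1$ be an integer. A pair $(\ga,kP)\in\Ga\times\mc F$, with $k\in K$, has \emph{type} $(v,m)$ if $\pi(\ga)k\in Ke^v\Omega^m$.
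\end{Def}

In that case $\pi(\ga)k\in k'e^v\Omega^m$ for every $k'\in K$ representing $\ga kP$. By \eqref{eqnlip},
\begin{equation}\label{eqntype}
|\mu(\ga)-v|\le c\,m.
\end{equation}
One may replace $v$ by $v'\in\g a^+$ at the cost of increasing $m$ by at most $c(1+|v-v'|)$. Moreover \emph{types add}: if $(\ga_2,\xi)$ has type $(v_2,m_2)$ and $(\ga_1,\ga_2\xi)$ has type $(v_1,m_1)$, then $(\ga_1\ga_2,\xi)$ has type $(v_1+v_2,m_1+m_2)$.

\begin{Def}
A \emph{kernel} on a $\Ga$-set $\mc Y$ is a function $\ka\colon\Ga\times\mc Y\to[0,\infty)$ that vanishes for all $\ga$ outside a finite set and satisfies
\begin{equation}\label{eqnkernel}
\sum_{\ga}\ka(\ga,\ga^{-1}y')\le1\qquad\text{for all }y'\in\mc Y.
\end{equation}
\end{Def}

A kernel is bounded by $1$. Kernels pull back along equivariant maps. They compose by
\[
(\ka_1*\ka_2)(\ga,y)=\sum_{\ga_1\ga_2=\ga}\ka_1(\ga_1,\ga_2y)\,\ka_2(\ga_2,y),
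\]
and the result is again a kernel. No measurability is required.

\begin{Def}\label{defcone}
The \emph{growth cone} $\mc K$ is the set of $(\la,a)\in\g a^+\times\R$ with the following property. For every $\eps>0$, there are $t>0$, an integer $1\le m\le\eps t$, and a kernel $\ka$ on $\mc F$, supported on pairs of type $(t\la,m)$, such that
\[
\sum_\ga\ka(\ga,\xi)\ge e^{t(a-\eps)}\qquad\text{for all }\xi\in\mc F.
\]
\end{Def}

Taking powers of $\ka$ and doubling $\eps$, one can use any sufficiently large $t$. Composing kernels then shows that $\mc K$ is a convex cone. It contains $(0,0)$.

Call $\ph\in\g a^*$ a \emph{majorant} if $\ph(\la)\ge a$ for all $(\la,a)\in\mc K$.

\begin{Lem}\label{lemconv}
If $\ph$ is a majorant and $\eps>0$, then $\sum_{\ga\in\Ga}e^{-\ph(\mu(\ga))-\eps|\mu(\ga)|}<\infty$.
\end{Lem}

\begin{proof}
For $v\in\g a^+$, let $n(v)$ be the number of $\ga$ with $|\mu(\ga)-v|\le1$. By Lemma \ref{lemams}, there is $m_0$ such that, for all $v$ and $\xi$, at least $n(v)/\#F$ pairs $(\ga,\xi)$ have type $(v,m_0)$.

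Fix $\xi'=k'P$. If $(\ga,\ga^{-1}\xi')$ has this type, then $\pi(\ga)\in k'e^v\Omega^{m_0}K$. This is a translate of a fixed compact set. Since $\pi$ is proper on $\Ga$, there are at most $c$ such $\ga$. So $c^{-1}$ times the indicator function of the pairs of type $(v,m_0)$ is a kernel.

If the series diverged, there would be $v_p\to\infty$ with $n(v_p)\ge e^{\ph(v_p)+\eps|v_p|/2}$ and $v_p/|v_p|\to\la$. These kernels, with $t=|v_p|$, would give $(\la,\ph(\la)+\eps/2)\in\mc K$, a contradiction.
\end{proof}

\subsection{An upper bound for the growth}
\begin{quotation}
Properness bounds the growth cone by the functions $\rho_V$.
\end{quotation}

\begin{Prop}\label{progrowth}
Every $(\la,a)\in\mc K$ satisfies
$a\le r(\la)+\rho_{\g u}(\la)+c_0\dist(\la,\g b)$.
\end{Prop}

\begin{proof}
Take $\eps$ small and $t,m,\ka$ as in Definition \ref{defcone}. In this proof $c$ is independent of $\eps$, while $c'$ may depend on $\ka$. Neither depends on the integer $n$ below.

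Fix $\xi=k_0P$. Since $\ka^{*n}\le1$, at least $e^{nt(a-\eps)}$ elements $\ga$ satisfy $\ka^{*n}(\ga,\xi)>0$. Each of them can be written
\[
\ga=k_ng_n\cdots g_1k_0^{-1},\qquad g_\nu=u_\nu A_\nu,\qquad A_\nu\in e^{t\la}\Omega^m,
\]
with $k_n\in K$ and $u_\nu$ in a compact subset of $U$ depending on $\ka$.

Let $E^+$ be the span of the $e_i$ with $\chi_i(\la)>0$. It is $P$-stable. For $\eps$ small there is $\beta>0$, depending only on $\la$, such that
\[
\|A_\nu|_{\g u/E^+}\|\le e^{c\eps t},\qquad\|A_\nu^{-1}|_{E^+}\|\le e^{-\beta t}.
\]
Put $x^\nu=g_\nu\cdots g_1x$, and let $\Psi(x)=(x\bmod E^+,\,{\rm pr}_{E^+}x^n)$. The component of $\Psi$ of degree $l$ is an invertible linear function of the $E_l$-component of $x$, plus a polynomial in the components of lower degree. So $\Psi$ is a bijection. Its Jacobian is constant, with absolute value
\[
|\det(A_n\cdots A_1|_{E^+})|\le e^{nt(\rho_{\g u}(\la)+c\eps)}.
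\]

We claim that $|\Psi(x)|\le1$ implies
\begin{equation}\label{eqnorbit}
|x^\nu|\le c'e^{c\eps t\nu}\qquad(0\le\nu\le n).
\end{equation}
Suppose this known for the components of degree less than $l$. The components of degree $l$ then satisfy $|x_l^\nu-A_\nu x_l^{\nu-1}|\le c'e^{c\eps t\nu}$. Iterating forward from $\nu=0$ gives the bound for $x_l^\nu$ modulo $E^+$, with larger constants. Iterating backward from $\nu=n$ then gives it for ${\rm pr}_{E^+}x_l^\nu$, because the geometric series converges once $c\eps<\beta$. This proves \eqref{eqnorbit} by induction on $l$.

Hence there is a ball $C_0\subset\g u$, independent of $n$, such that each $\ga C_0$ meets the Euclidean ball of radius $c'e^{c\eps tn}$ in volume at least $c^{-1}e^{-nt(\rho_{\g u}(\la)+c\eps)}$. By \eqref{eqntype} and Lemma \ref{lembase},
\[
\vol(\ga D_0\cap D_R)\ge c^{-1}e^{-nt(r(\la)+c\eps)}\qquad\text{for }R=nt(\dist(\la,\g b)+c\eps).
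\]
By properness, the sets $\ga(C_0\times D_0)$ have multiplicity at most $c'$. Comparing volumes gives
\[
e^{nt(a-\rho_{\g u}(\la)-r(\la)-c\eps)}\le c'e^{nt(c_0\dist(\la,\g b)+c\eps)}.
\]
Let $n\to\infty$, and then $\eps\to0$.
\end{proof}

\section{Using polynomial graphs}\label{secgraphs}

\subsection{An extremal majorant}
\begin{quotation}
We lower the bound of Proposition \ref{progrowth} as much as we can. Duality provides a direction in which the new bound is almost attained.
\end{quotation}

Choose $\Lambda>0$ so large that $|\ell_{j\al}(v)|\le\frac14$ for all $j,\al$ whenever $|v|\le(Q+1)/\Lambda$. The function
\[
q=r+(c_0+\Lambda)\dist(\cdot,\g c)
\]
is convex and positively homogeneous. It is therefore the maximum of the linear forms $\ph_0\le q$, and these form a compact convex set. Consider the forms
\begin{equation}\label{eqnphi}
\ph=\ph_0-\sum\eta_i\chi_i,\qquad\ph_0\le q,\quad\eta\in[0,1]^J.
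\end{equation}
Let $\tau$ be the infimum of $\sum d_i\eta_i$ over the pairs $(\ph_0,\eta)$ for which $\ph$ is a majorant.

For $I\subset J$, let $E_I$ be the span of $(e_i)_{i\in I}$. Call $(j,\al)$ an \emph{$I$-index} if $j\notin I$, if $\al$ is supported in $I$, and if $|\al|<d_j$.

\begin{Prop}\label{produal}
The infimum $\tau$ is finite. It is attained at a pair $(\ph_0,\eta)$ for which the sets $I_\theta=\{i:\eta_i\le\theta\}$, $0<\theta<1$, have the following properties.\\
$1)$ Each $E_{I_\theta}$ is $P$-stable.\\
$2)$ For every $\eps>0$, there is $(\la,a)\in\mc K$ such that $\ph(\la)-a\le\eps$ and
\[
\ell_{j\al}(\la)\le-\tfrac12(d_j-|\al|)\qquad\text{for all $\theta$ and all $I_\theta$-indices $(j,\al)$.}
\]
$3)$ For these indices, $\ell_{j\al}\le0$ on $\g c$.
\end{Prop}

\begin{proof}
The function $\sum d_i\eta_i+a-\ph(\la)$ is affine in $(\ph_0,\eta)$, which ranges over a compact convex set, and affine in $(\la,a)\in\mc K$. The supremum of $a-\ph(\la)$ on $\mc K$ is $0$ for a majorant and $+\infty$ otherwise. So the minimax theorem gives
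\[
\tau=\sup_{\mc K}\Theta,\qquad\Theta(\la,a)=a-q(\la)-\sum(d_i+\chi_i(\la))^-.
\]
By Proposition \ref{progrowth},
\begin{equation}\label{eqntheta}
\Theta(\la,a)\le Q-\Lambda\dist(\la,\g c).
\end{equation}
Thus $\tau$ is finite, and it is attained by compactness. Among the minimizers, choose one with $\sum\eta_i^2$ least.

$1)$ Suppose $d_i=d_j$ and $\chi_i\ge\chi_j$ on $\g a^+$. If $\eta_i>\eta_j$, replace both by their mean. This does not decrease $\ph$ on $\g a^+$, preserves $\sum d_i\eta_i$, and decreases $\sum\eta_i^2$, which is impossible. So $\eta_i\le\eta_j$. Therefore $E_{I_\theta}$ meets each $E_l$ in a sum of weight spaces that is stable under $\g n$.

$2)$ Put $z_i=d_i+\chi_i(\la)$. Then
\[
\tau-\Theta(\la,a)=(\ph(\la)-a)+(q-\ph_0)(\la)+\sum\big(\eta_iz_i^++(1-\eta_i)z_i^-\big).
\]
All terms on the right are nonnegative, and the left side can be made arbitrarily small. So for any $\eps>0$ we can arrange that $\ph(\la)-a\le\eps$ and that
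\[
\chi_j(\la)\le-d_j+\eps\ \text{ if }\eta_j>0,\qquad\chi_i(\la)\ge-d_i-\eps\ \text{ if }\eta_i<1.
\]
For an $I_\theta$-index this yields $\ell_{j\al}(\la)\le-(d_j-|\al|)+\eps d_j$, which suffices for small $\eps$.

$3)$ In $2)$ we may also require $\Theta(\la,a)\ge-1$. By \eqref{eqntheta}, $\la$ is then within $(Q+1)/\Lambda$ of a point of $\g c$. At that point $\ell_{j\al}\le-\frac14$. Since $\ell_{j\al}$ does not change sign on $\g c$, it is nonpositive there.
\end{proof}

We fix this pair $(\ph_0,\eta)$ and the form $\ph$.

\begin{Lem}\label{lemtau}
One has $\tau>0$.
\end{Lem}

\begin{proof}
If $v\in\g b$ and $\rho_{\g u}(v)=0$, then $\exp(\R v)$ acts trivially on $\g u$ and fixes a point of $Z$. By the hypothesis of Theorem \ref{thmkey}, $v=0$. So $\rho_{\g u}$ is a norm on $\g b$.

For $g\in\Ga_T$ we have $\prod m_i(g)\le e^{-\rho_{\g u}(\mu(g))}$ and $\ph_0(\mu(g))\le r(\mu(g))+c$. So, for some $\eps>0$, the terms of \eqref{eqncover} are at most $c\,e^{-\ph_0(\mu(g))-\eps|\mu(g)|}$.

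If $\tau=0$, then $\ph_0$ is a majorant, and this bound is summable by Lemma \ref{lemconv}. Since $J\neq\emptyset$, each term tends to $0$ as $T\to\infty$. Dominated convergence contradicts \eqref{eqncover}.
\end{proof}

\subsection{Graphs and their heights}
\begin{quotation}
We describe the translates of the subspaces $E_{I_\theta}$ and measure how far they are from linear subspaces.
\end{quotation}

Let $I$ be one of the finitely many sets $I_\theta$. An \emph{$I$-graph} is a subset
\[
Y=\{x+p(x):x\in E_I\}\subset\g u,\qquad p(x)=\sum p_{j\al}\,x^\al e_j,
\]
where the sum runs over the $I$-indices. We give $Y$ the Lebesgue measure in the coordinate $x$. Its \emph{height} is
\[
h(Y)=\max|p_{j\al}|^{1/(d_j-|\al|)},
\]
with $h=0$ if $I=J$. Note that $h(\delta_TY)=Th(Y)$.

\begin{Lem}\label{lemgraph}
The group $P\ltimes\mc U$ acts continuously on the set of $I$-graphs, and $\mc U$ preserves their measures. For $v\in\g a$, the element $e^v$ multiplies $p_{j\al}$ by $e^{\ell_{j\al}(v)}$. There is $c_1\ge1$ such that
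\[
h(bY)\le c_1h(Y),\qquad h(uY)\le c_1\max(T,h(Y))
\]
for all $b\in\Omega$, $T\ge1$ and $u\in B_T$.
\end{Lem}

\begin{proof}
Let $g\in P\ltimes\mc U$ have $P$-component $b$. The $j$-th coordinate of $g(x+p(x))-bx$ has degree less than $d_j$, and $bx\in E_I$. So $x\mapsto{\rm pr}_{E_I}g(x+p(x))$ is a triangular polynomial automorphism of $E_I$, with Jacobian $\det(b|_{E_I})$. Substituting its inverse does not raise degrees. Hence $gY$ is an $I$-graph, and its coefficients depend continuously on $g$ and $p$.

The formula for $e^v$ is immediate. For the inequalities, dilate to the case $h(Y)\le1$, and use continuity together with \eqref{eqnresc}.
\end{proof}

Let $\mc Y=(S\ltimes U)/P$. It maps equivariantly to $\mc F$, so pairs $(\ga,y)$ have types. For $y=gP$, put $Y_I(y)=gE_I\subset\g u$. If $k\in K$ represents the image of $y$ in $\mc F$, then $k^{-1}Y_I(y)$ is an $I$-graph. This gives a measure on $Y_I(y)$ that does not depend on $k$. Set
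\[
h(y)=\max_{k,\,\theta}h\big(k^{-1}Y_{I_\theta}(y)\big).
\]

By \eqref{eqntype}, there is $c_2$ such that $\ph(\mu(\ga))\le\ph(v)+c_2m$ whenever $(\ga,y)$ has type $(v,m)$. Let
\[
\Phi(\ga,y)=\sup\{e^{-\ph(v)-c_2m}:(\ga,y)\text{ has type }(v,m)\}.
\]
Since types add,
\begin{equation}\label{eqnPhi}
\Phi(\ga,y)\le e^{-\ph(\mu(\ga))},\qquad\Phi(\ga_1\ga_2,y)\ge\Phi(\ga_1,\ga_2y)\,\Phi(\ga_2,y).
\end{equation}

\begin{Def}
A kernel $\ka$ on $\mc Y$ \emph{goes from $T$ to $T'$ with gain $W$} if, for every $y$ with $h(y)\le T$,
\[
\sum_\ga\ka(\ga,y)\Phi(\ga,y)\ge W,\qquad\text{and}\qquad\ka(\ga,y)>0\Longrightarrow h(\ga y)\le T'.
\]
\end{Def}

By \eqref{eqnPhi}, gains multiply when kernels are composed.

\subsection{Contracting the graphs}
\begin{quotation}
We bring graphs back from height $T$ while losing only a small power of $T$.
\end{quotation}

\begin{Prop}\label{prodown}
There is $T_0\ge1$ such that, for all $T\ge T_0$, some kernel goes from $T$ to $T_0$ with gain $c^{-1}T^{-\tau/2}$.
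\end{Prop}

\begin{proof}
Take $(\la,a)$ as in Proposition \ref{produual}, with $\ph(\la)-a\le\tau/16$. Choose $\eps>0$ with $(1+c_2)\eps\le\tau/16$ and $2\eps\log c_1\le\frac14$. Take $t,m,\ka$ as in Definition \ref{defcone}, and pull $\ka$ back to $\mc Y$. For every $y$,
\[
\sum_\ga\ka(\ga,y)\Phi(\ga,y)\ge e^{t(a-\eps)-t\ph(\la)-c_2\eps t}\ge e^{-t\tau/8}.
\]

Choose $T_1\ge1$ such that the finitely many $\ga$ in the support of $\ka$ lie in $B_{T_1}S$, and put $T_0=c_1T_1$. If $\ka(\ga,y)>0$, the graphs attached to $\ga y$ are obtained from those attached to $y$ by an element of $B_{T_1}e^{t\la}\Omega^m$. By Proposition \ref{produual}, $e^{t\la}$ multiplies heights by at most $e^{-t/2}$. Lemma \ref{lemgraph} gives
\[
h(\ga y)\le c_1\max\big(T_1,\,e^{-t/2}c_1^mh(y)\big)\le\max\big(T_0,\,e^{-t/4}h(y)\big).
\]
Let $n\ge1$ be the least integer with $e^{-nt/4}T\le T_0$. Then $\ka^{*n}$ goes from $T$ to $T_0$, with gain $e^{-nt\tau/8}\ge c^{-1}T^{-\tau/2}$.
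\end{proof}

\subsection{Packing along the graphs}
\begin{quotation}
The elements of $\Ga_T$ are numerous enough to cover a ball, but few of them can be packed along one graph. This gains a power of $T$.
\end{quotation}

\begin{Prop}\label{proup}
For arbitrarily large $T$, some kernel goes from $T_0$ to $cT$ with gain $c^{-1}T^\tau$.
\end{Prop}

\begin{proof}
Take $T$ and $\Ga_T$ as in Lemma \ref{lemcover}. Call $(g,f,y)\in\Ga_T\times F\times\mc Y$ \emph{good} if $h(y)\le T_0$ and $(gf,y)$ has type $(\mu(g),1)$. By Lemma \ref{lemams}, for each $g$ and each $y$ with $h(y)\le T_0$, some triple $(g,f,y)$ is good. Put
\[
\ka(\ga,y)=\sum_{\substack{(g,f,y)\text{ good}\\ gf=\ga}}\ \prod_{i\in J}m_i(g)^{1-\eta_i}.
\]
We show that $c^{-1}\ka$ has the required properties.

\medskip\noindent
\textbf{First step: heights.}
Let $(g,f,y)$ be good, $y'=gfy$, $v=\mu(g)$ and $I=I_\theta$. Let $k,k'\in K$ represent the flags of $y$ and $y'$. By \eqref{eqnfactor},
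\begin{equation}\label{eqngood}
gf=k'\,u_1e^vb\,u_2\,k^{-1},\qquad u_1\in B_T,\quad b\in\Omega,\quad u_2\in B_c.
\end{equation}
The graph $Y=bu_2k^{-1}Y_I(y)$ has bounded height. So has $e^vY$, because $v$ is at bounded distance from $\g c$, where $\ell_{j\al}\le0$ for all $I$-indices. Hence $h(y')\le cT$.

\medskip\noindent
\textbf{Second step: a piece of the graph.}
Write $Y=\{x+p(x)\}$, and set
\[
\Sigma=\big\{k'u_1e^v(x+p(x)):\ |x_i|\le\min(1,T^{d_i}e^{-\chi_i(v)})\text{ for }i\in I\big\}\subset Y_I(y').
\]
By Lemma \ref{lemgraph}, the measure of $\Sigma$ is at least $\prod_{i\in I}T^{d_i}m_i(g)$.

The points $x+p(x)$ above are bounded. So by \eqref{eqngood}, $\Sigma\subset gC'$ for a fixed compact set $C'\subset U$. For $j\notin I$, the number $\chi_j(v)=\ell_{j0}(v)$ is bounded above. So $e^v(x+p(x))\in B_{cT}$, and hence $\Sigma\subset B_{cT}$.

\medskip\noindent
\textbf{Third step: the pieces have bounded overlap.}
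Fix $y'$ and $k'$, and consider all good triples with $gfy=y'$. Each is determined by $(g,f)$. Suppose that the pieces of $(g,f,y)$ and $(\tilde g,\tilde f,\tilde y)$ meet, and put $\sigma=g^{-1}\tilde g$. Then $\sigma C'\cap C'\neq\emptyset$.

In \eqref{eqngood} the factor $k'$ is the same for both triples. Moreover $\mu(\tilde g)-\mu(g)$ is at bounded distance from the subspace $\g b$. Therefore $\pi(\sigma)\in O\exp(\g b)\,O$ for a fixed compact symmetric set $O\subset S$. If $z\in Z$ is fixed by $\exp\g b$, it follows that $\sigma(Oz)$ meets $Oz$.

Thus $\sigma$ moves the compact set $C'\times Oz$ to a set that meets it. By properness, $\sigma$ lies in a finite set independent of $T$ and $y'$. So the pieces have multiplicity at most $c$.

The measure of $Y_I(y')\cap B_{cT}$ is at most $c\prod_{i\in I}T^{d_i}$. Summing over the good triples with $gfy=y'$, we get
\[
\sum\ \prod_{i\in I_\theta}m_i(g)\le c\qquad\text{for every }\theta.
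\]
By convexity of the exponential,
\[
\prod_{i\in J}m_i(g)^{1-\eta_i}=\exp\int_0^1\log\prod_{i\in I_\theta}m_i(g)\,d\theta\le\int_0^1\prod_{i\in I_\theta}m_i(g)\,d\theta.
\]
Hence $c^{-1}\ka$ satisfies \eqref{eqnkernel}.

\medskip\noindent
\textbf{Fourth step: the gain.}
For $g\in\Ga_T$ we have $\ph_0(\mu(g))\le r(\mu(g))+c$ and $e^{\chi_i(\mu(g))}\ge T^{d_i}m_i(g)$. By \eqref{eqnphi}, a good triple therefore satisfies
\[
\Phi(gf,y)\ge e^{-\ph(\mu(g))-c_2}\ge c^{-1}T^\tau e^{-r(\mu(g))}\prod_{i\in J}m_i(g)^{\eta_i}.
\]
For $h(y)\le T_0$, this and \eqref{eqncover} give
\[
\sum_\ga\ka(\ga,y)\Phi(\ga,y)\ge c^{-1}T^\tau\sum_{g\in\Ga_T}e^{-r(\mu(g))}\prod_{i\in J}m_i(g)\ge c^{-1}T^\tau.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}
\begin{quotation}
We alternate the two kernels.
\end{quotation}

\begin{proof}[Proof of Theorem \ref{thmkey}]
Compose the kernels of Propositions \ref{proup} and \ref{prodown}. For arbitrarily large $T$, we obtain a kernel going from $T_0$ to $T_0$ with gain $c^{-1}T^{\tau/2}$. Since $\tau>0$, we can fix $T$ so that this kernel $\ka$ has gain $2$.

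The base point $y_0=P$ of $\mc Y$ has height $0$. The kernel $\ka^{*n}$ is bounded by $1$, and it is supported on elements with $|\mu(\ga)|\le Rn$, for some $R>0$ independent of $n$. By \eqref{eqnPhi},
\[
\sum_{|\mu(\ga)|\le Rn}e^{-\ph(\mu(\ga))}\ \ge\ \sum_\ga\ka^{*n}(\ga,y_0)\Phi(\ga,y_0)\ \ge\ 2^n\qquad\text{for all }n.
\]
This contradicts Lemma \ref{lemconv} with $\eps<(\log2)/R$. So $\Ga\cap U\neq\{e\}$. By Section \ref{secred}, Theorem \ref{thmmain} follows.
\end{proof}

\section{Examples}\label{secexa}

\subsection{Affine bundles over spaces of reductive type}
\begin{quotation}
For a simple Levi factor, the existence problem descends to the base.
\end{quotation}

If $G$ is perfect and $L$ is simple, then $L$ fixes no nonzero vector of $\g u/[\g u,\g u]$. So Theorem \ref{thmmain} applies to every reductive $H$ and every Zariski dense $\Ga$. For an abelian radical it gives the following criterion.

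\begin{Cor}\label{corexist}
Let $L$ be connected and semisimple, $H\subset L$ reductive, and $V$ an $L$-module whose irreducible constituents all have finite kernel. The following are equivalent.\\
$(i)$ The space $(L\ltimes V)/H$ has a compact form whose group has Zariski dense image in $L$.\\
$(ii)$ The space $L/H$ has a compact form whose group is Zariski dense and preserves a lattice of $V$.
\end{Cor}

\begin{proof}
Given $(i)$, apply Theorem \ref{thmmain}; the group $\pi(\Ga)$ preserves $\Ga\cap V$. Given $(ii)$, take the semidirect product of the group and the lattice.
\end{proof}

\begin{Exa}
If $L\ne\{e\}$ and $H$ have the same real rank, only finite groups act properly on $L/H$ by \cite{Ko}. So $(i)$ fails for every $V$ as above.
\end{Exa}

\begin{Exa}
For $n>m>1$, the space ${\rm SL}(n,\R)/{\rm SL}(m,\R)$ has no compact form \cite{KMT}. So $({\rm SL}(n,\R)\ltimes\R^n)/{\rm SL}(m,\R)$ has none with Zariski dense linear part.
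\end{Exa}

\begin{Exa}
Let $p,q\ge1$. The bundle of unit timelike vectors of the flat space $\R^{p,q+1}$ is $({\rm SO}(p,q+1)\ltimes\R^{p,q+1})/{\rm SO}(p,q)$. Up to a finite cover, any compact form with Zariski dense linear part is a torus bundle over a compact space form of signature $(p,q)$ and curvature $-1$. The holonomy of this space form preserves a lattice of $\R^{p,q+1}$.
\end{Exa}

\subsection{Crystallographic groups}
\begin{quotation}
In the extreme case $H=L$, condition $(*)$ can be dropped.
\end{quotation}

\begin{Cor}
Let $U$ be unipotent and let $\Ga\subset{\rm Aut}(U)\ltimes U$ act properly discontinuously and cocompactly on $U$. If the linear part of $\Ga$ has semisimple Zariski closure, then $\Ga\cap U$ has finite index in $\Ga$.
\end{Cor}

\begin{proof}
We may assume that the closure $S$ is connected. We show by induction on $\dim U$ that $\Ga$ is amenable. If $U\neq\{e\}$, apply Theorem \ref{thmkey} with $H=L=S$. It shows that the Zariski closure $U'$ of $\Ga\cap U$ is nontrivial. As in Section \ref{secred}, $\Ga/(\Ga\cap U)$ acts properly and cocompactly on $U/U'$. This action has finite kernel, and its linear part has semisimple Zariski closure. So the induction applies.

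An amenable linear group in characteristic zero is virtually solvable, by the Tits alternative. Hence $S$ is trivial.
\end{proof}

\begin{Rem}
Cocompactness cannot be omitted, by \cite{Ma83}. Nor can ``semisimple'' be replaced by ``reductive'' in Theorem \ref{thmmain}. Indeed, the mapping torus of a hyperbolic element of ${\rm SL}(2,\mathbb Z)$ is a compact quotient of affine $3$-space whose translations have rank two.

If the Zariski closure of the linear part has a unipotent radical, an additional unipotent factor appears in \eqref{eqngood}, and its size is not controlled by $T$. This is where the method stops short of Auslander's conjecture.
\end{Rem}

\end{document}
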